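\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2cm,top=2.5cm,right=2cm,bottom=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,esint}
\usepackage{enumitem}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{definicion}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\Rm}{\R^m}
\newcommand{\Rmn}{\R^{m\times n}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Wt}{\widetilde{W}}
\renewcommand{\O}{\Omega}
\renewcommand{\d}{\delta}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}

\title{Partial Regularity of Minimizers of Quasiconvex Energies with Nonlocal Gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

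\begin{document}

\maketitle

\begin{abstract}
We prove partial regularity for minimizers of vectorial energies that depend on Riesz' fractional gradient of order $s$, or on its finite-horizon version used in nonlocal elasticity.
The integrand is strongly quasiconvex, has growth of any order $1<p<\infty$, and is only $\alpha$-H\"older continuous in the position and in the unknown.
Outside a relatively closed null set, the nonlocal gradient of a minimizer is H\"older continuous with exponent $\min\{\frac{\alpha}{2},\frac{\alpha s}{2-\alpha}\}$, with an arbitrarily small loss when these two numbers coincide.
Smooth data give minimizers that are smooth off the same set.
If the nonlocal gradient is bounded, the singular set has locally dimension smaller than that of the space.
\end{abstract}

\section{Introduction}

Quasiconvexity is the natural assumption for the existence of minimizers of
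\begin{equation}\label{eq:local}
 \int_{\O} W(x,u(x),Du(x)) \, dx
\end{equation}
among maps $u : \O \subset \Rn \to \Rm$.
Such minimizers may be singular, even for smooth and uniformly convex integrands \cite{SvYa00}.
Evans \cite{Evans86} discovered that a strict form of quasiconvexity nevertheless forces them to be regular outside a closed set of measure zero.
His theorem was extended to integrands depending on $x$ and $u$ in \cite{FuHu85,GiMo86}, to integrands with no growth restriction on the second derivatives in \cite{AcFu87}, and to subquadratic growth in \cite{CaFuMi98}.

Over the last decade, a parallel theory has been built in which $Du$ is replaced by a nonlocal gradient
\[
 D^s_\d u(x) = c_{n,s} \int_{\Rn} (u(x)-u(y)) \otimes \frac{x-y}{|x-y|^{n+s+1}} \, w_\d(x-y) \, dy , \qquad 0<s<1 .
\]
For $\d=\infty$ and $w_\d \equiv 1$ this is Riesz' fractional gradient \cite{ShSp15}.
For $\d<\infty$, the function $w_\d$ is a cut-off at the horizon $\d$, and one obtains the operator of \cite{BeCuMo23}, which is suited to bounded elastic bodies.
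The existence theory for
\begin{equation}\label{eq:nonlocal}
 \int_{\O} W(x,u(x),D^s_\d u(x)) \, dx
\end{equation}
is now close to the classical one: see \cite{BeCuMo20,BeCuMo24} for polyconvex integrands and \cite{KrSc22,CuKrSc23} for quasiconvex ones.

Much less is known about regularity.
The question matters for the model, since the energy space was designed to contain maps with jumps and cavities, and one would like to know how much of this roughness a minimizer can have.
The $p$-Laplacian associated with Riesz' gradient was treated in \cite{ScShSp18} by reduction to the classical $p$-Laplacian.
Partial regularity for elliptic nonlocal systems built on differences $u(x)-u(y)$, rather than on a nonlocal gradient, is developed in \cite{DeMiNo25}.
We are not aware of any partial regularity theorem for \eqref{eq:nonlocal} under quasiconvexity or polyconvexity.

This article provides one, for all $0<s<1$, $1<p<\infty$ and $0<\d\leq\infty$.
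The hypotheses are those customary for \eqref{eq:local}: $W$ is $C^2$ and strongly quasiconvex in the last variable, has $p$-growth, and is $\alpha$-H\"older continuous in $(x,u)$.
Theorem \ref{th:main} states that, on an open set of full measure,
\[
 D^s_\d u \in C^{\g}, \qquad u \in C^{s+\g}, \qquad \g = \min\left\{ \frac{\alpha}{2} , \frac{\alpha s}{2-\alpha} \right\} ,
\]
with an arbitrarily small loss if $s=1-\alpha/2$.
The exponent $\alpha/2$ is the classical one.
The other exponent is a nonlocal effect.
It gives $u \in C^{2s/(2-\alpha)}$, which is the regularity that Yang \cite{Yang13} found to be optimal for the scalar quadratic energy with potential $u^\alpha$.
As in the classical theory, energies that blow up when the determinant tends to zero are not covered.

The natural first step is to use that $D^s_\d u$ is the classical gradient of another function $v$; see \cite{ScShSp18,KrSc22} for $\d=\infty$ and \cite{BeCuMo24,CuKrSc23} for $\d<\infty$.
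One might then hope that $v$ almost minimizes a local energy, and quote the local theory.
The dependence on $u$ obstructs this.
A perturbation of $v$ with unit gradient in a ball of radius $r$ changes $u$ by about $r^{n+1}$ at unit distance.
The resulting error in the energy, of order $r^{\alpha(n+1)}$, exceeds the volume of the ball as soon as $\alpha<n/(n+1)$.
Conversely, a localized perturbation of $u$ changes $Dv$ far from the ball.

We therefore use two families of competitors.
For the Caccioppoli inequality we perturb $v$ by functions with many vanishing moments, so that the effect on $u$ decays quickly.
For the linearization we perturb $u$.
This leads to a nonlocal system on the whole space, for which a Liouville theorem holds; the use of entire blow-up limits with controlled growth follows \cite{Serra15}.
The strong convergence of the blow-ups is obtained in the manner of \cite{EvGa87}.
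Finally, we use the Lipschitz truncation of \cite{AcFu88} in place of the higher integrability of the gradient that usually enters the freezing of the coefficients.

The article is organized as follows.
Section \ref{se:setting} fixes the spaces and the assumptions.
Section \ref{se:local} relates $u$, $v$ and $D^s_\d u$, and draws the consequences of a control of the excess on large scales.
Section \ref{se:Cacc} proves the G\aa rding and Caccioppoli inequalities, and Section \ref{se:decay} the decay of the excess.
Section \ref{se:main} contains the partial regularity theorem, followed by higher regularity, an estimate on the singular set, and an example in which that set is not empty.

\section{Nonlocal gradients, energies and minimizers}\label{se:setting}

We fix $n\geq 2$, $m \geq 1$, $0<s<1$, $1<p<\infty$ and $0<\d\leq\infty$.
If $\d<\infty$, the function $w_\d \in C_c^\infty(B(0,\d))$ is radial, nonincreasing in $|x|$ and equal to $1$ near the origin, $\O$ is a bounded open set, $\O_\d = \O + B(0,\d)$ and $\O_{-\d} = \{ x \in \O : \dist(x,\partial\O)>\d \}$.
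If $\d=\infty$, then $w_\d\equiv 1$ and $\O=\O_\d=\O_{-\d}=\Rn$.
For a noninteger $\beta>0$, we write $C^\beta$ for the H\"older class $C^{\lfloor\beta\rfloor,\beta-\lfloor\beta\rfloor}$.

\begin{definicion}
Let $k(z) = c_{n,s} \, z/|z|^{n+s+1}$.
For $u \in C_c^\infty(\Rn,\Rm)$ we set
\[
 D^s_\d u(x) = \int_{\Rn} (u(x)-u(y)) \otimes k(x-y) \, w_\d(x-y) \, dy , \qquad D^s = D^s_\infty .
\]
The space $H^{s,p,\d}(\O,\Rm)$ is the closure of $C_c^\infty(\Rn,\Rm)$ under $\|u\|_{L^p(\O_\d)} + \|D^s_\d u\|_{L^p(\O)}$.
\end{definicion}

The constant $c_{n,s}$ is chosen so that $D^s$ has Fourier symbol $i\xi|\xi|^{s-1}$.
Equivalently, $D^s u = D(I_{1-s}*u)$, where $I_{1-s}$ is a multiple of $|z|^{1-s-n}$.
The symbol also defines $D^s u$, as a distribution, for $u \in L^1$.
Splitting the integral at $|x-y|=1$ gives
\begin{equation}\label{eq:W1q}
 \|D^s u\|_{L^q(\Rn)} \leq C \|u\|_{W^{1,q}(\Rn)} , \qquad 1\leq q\leq\infty .
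\end{equation}
The kernel $\kappa = (1-w_\d)k$ is odd and smooth, and it lies in $L^1\cap L^\infty$ together with all its derivatives.
With a tensor product understood in the convolution,
\begin{equation}\label{eq:kappa}
 D^s_\d u = D^s u + u*\kappa .
\end{equation}

We will use two known facts.

\begin{prop}\label{pr:known}
Let $u \in C_c^\infty(\Rn,\Rm)$.
\begin{enumerate}[label=\alph*)]
\item\label{item:grad} {\rm (\cite[Lemma 4.2]{BeCuMo24})} If $\d<\infty$, then $D^s_\d u = D(Q^s_\d*u)$ for an integrable kernel $Q^s_\d$ of compact support.
\item\label{item:FTC} {\rm (\cite{ShSp15})} We have $u(x) = \int_{\Rn} D^s u(y) \, V(x-y) \, dy$, where $V$ is the multiple of $z/|z|^{n+1-s}$ with symbol $-i\xi|\xi|^{-1-s}$.
\end{enumerate}
\end{prop}

Let $P=(-\Delta)^{(1-s)/2}$.
For $\psi \in W^{1,p}(\Rn,\Rm)$ with compact support, a comparison of symbols gives
\begin{equation}\label{eq:P}
 P\psi(x) = c \int_{\Rn} \frac{\psi(x)-\psi(y)}{|x-y|^{n+1-s}} \, dy = \int_{\Rn} D\psi(y) \, V(x-y) \, dy , \qquad D^s P\psi = D\psi .
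\end{equation}

We turn to the integrand $W : \O\times\Rm\times\Rmn\to\R$.
Fix $0<\alpha\leq 1$ and $0<\ell\leq L$, and put $\omega(t)=\min\{1,t\}^\alpha$.
The following is assumed throughout, for all values of the variables.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $W(x,y,\cdot)$ is of class $C^2$, and $D_F^2W$ is continuous in $(x,y,F)$.
\item\label{H2} $\ell|F|^p - L \leq W(x,y,F) \leq L(1+|F|^p)$.
\item\label{H3} For every $\psi\in C_c^\infty(\Rn,\Rm)$,
\[
 \int_{\Rn} \left[ W(x,y,F+D\psi(z)) - W(x,y,F) \right] dz \geq \ell \int_{\Rn} (1+|F|^2+|D\psi|^2)^{\frac{p-2}{2}} |D\psi|^2 \, dz .
\]
\item\label{H4} $|W(x,y,F)-W(x',y',F)| \leq L \, \omega(|x-x'|+|y-y'|) \, (1+|F|^p)$.
\end{enumerate}
Condition \ref{H3} holds, for instance, when $W(x,y,F) - c(1+|F|^2)^{p/2}$ is polyconvex in $F$ for some $c>0$.
Quasiconvex functions are separately convex, so \ref{H2} implies (see \cite[Ch.\ 5]{Giusti03})
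\begin{equation}\label{eq:DW}
 |D_FW(x,y,F)| \leq C(1+|F|)^{p-1} .
\end{equation}

We also allow a body force $f$.

\begin{definicion}\label{de:min}
Let $U\subset\O_{-\d}$ be open and $f\in L^\infty_{\rm loc}(U,\Rm)$.
A map $u\in H^{s,p,\d}(\O,\Rm)$ is a minimizer in $U$ if, for all $\phi\in C_c^\infty(U,\Rm)$,
\begin{equation}\label{eq:min}
 \int_\O \left[ W(x,u+\phi,D^s_\d u + D^s_\d\phi) - W(x,u,D^s_\d u) \right] dx \geq \int_U f\cdot\phi \, dx .
\end{equation}
\end{definicion}

This includes the minimizers of \eqref{eq:nonlocal} with prescribed values outside $U$.
The integral in \eqref{eq:min} converges absolutely, by \ref{H4} and \eqref{eq:DW}.
Moreover, \eqref{eq:min} extends to every $\phi\in L^p$ with compact support in $U$ such that $D^s\phi\in L^1\cap L^p$.
Indeed, the mollifications of $\phi$ converge a.e., their nonlocal gradients converge in $L^1\cap L^p$, and \ref{H4} and \eqref{eq:DW} allow us to pass to the limit.

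The excess will be measured with the convex function
\[
 E(F) = (1+|F|^2)^{p/2}-1 ,
\]
which we apply to matrices, vectors and numbers alike.
It is comparable to $|F|^2$ for $|F|\leq 1$ and to $|F|^p$ for $|F|\geq 1$.
It satisfies $E(F+F')\leq C(E(F)+E(F'))$, and $E(tF)\leq tE(F)$ for $0\leq t\leq 1$.

From now on, $u$ is a minimizer in $U$ and $G=D^s_\d u$.
We fix a point $x_*$ and a radius $\rho_0\leq 1$ with $\overline{B(x_*,4\rho_0)}\subset U$, and a function $\chi\in C_c^\infty(B(x_*,4\rho_0))$ with $0\leq\chi\leq1$ that equals $1$ on $B(x_*,3\rho_0)$.
Constants may depend on all the objects fixed so far, including $u$.
When a centre $x_0$ is understood, we write $B_\rho=B(x_0,\rho)$, and $(g)_\rho$ for the mean of $g$ over $B_\rho$.
The excess is
\[
 \Ex(x_0,\rho) = \fint_{B_\rho} E(G-(G)_\rho) \, dx .
\]
By Jensen's inequality,
\begin{equation}\label{eq:quasimin}
 \Ex(x_0,\rho) \leq C \fint_{B_\rho} E(G-A) \, dx \qquad \text{for all } A\in\Rmn .
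\end{equation}

\section{Local structure and controlled balls}\label{se:local}

We first show that $G$ is a classical gradient, and that it governs the oscillation of $u$ through a tail.

\begin{lem}\label{le:structure}
\begin{enumerate}[label=\alph*)]
\item\label{item:v} There exists $v\in W^{1,p}(B(x_*,4\rho_0),\Rm)$ with $Dv=G$.
\item\label{item:osc} For all $x_0\in B(x_*,\rho_0)$, $0<\rho\leq\rho_0$ and $A\in\Rmn$,
\[
 \fint_{B_\rho} |u-(u)_\rho| \, dx \leq C\rho \left( 1+|A| + \int_\rho^{\rho_0} t^{s-2} \fint_{B_t} |G-A| \, dx \, dt \right) .
\]
\item\label{item:lift} If $G$ is $C^\beta$ near $x_*$ and $\beta,\beta+s\notin\N$, then $u$ is $C^{\beta+s}$ near $x_*$.
\end{enumerate}
\end{lem}

\begin{proof}
For smooth maps, $D^s_\d u$ is a gradient, by Proposition \ref{pr:known}\,\ref{item:grad} or by the definition of $c_{n,s}$.
An $L^p$ limit of gradients on a ball is a gradient, so \ref{item:v} holds.

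For smooth $u$, the product formula of \cite[Sect.\ 3]{BeCuMo24} and \eqref{eq:kappa} give $D^s(\chi u) = \chi D^s_\d u + Tu$, where
\[
 Tu(x) = \int_{\Rn} (\chi(x)-\chi(y)) \, u(y)\otimes k(x-y) \, w_\d(x-y) \, dy - (\chi u)*\kappa(x) .
\]
Only the values of $u$ in $\O_\d$ occur here.
Since $\min\{1,|z|\}|z|^{-n-s}$ is integrable, $T$ is bounded from $L^p(\O_\d)$ to $L^p(\Rn)$.
Moreover, $Tu$ is smooth in $B(x_*,3\rho_0)$ for every $u\in L^p(\O_\d)$, because there the integrand vanishes for $y$ near $x$.

Let now $u$ be our minimizer, and put $H=\chi G+Tu\in L^p(\Rn)$.
For each $h\in\Rn$, the function $V(\cdot+h)-V$ is integrable.
Its integral is zero: as $V$ is odd, the integral over $B(0,R)$ is $O(R^{s-1})$.
By Proposition \ref{pr:known}\,\ref{item:FTC} and density, for every matrix $A'$ and a.e.\ pair $(x,x')$,
\begin{equation}\label{eq:repr}
 (\chi u)(x)-(\chi u)(x') = \int_{\Rn} (H(y)-A') \left[ V(x-y)-V(x'-y) \right] dy .
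\end{equation}
The mean of $|V(x-y)-V(x'-y)|$ over $x,x'\in B_\rho$ is at most $C\rho\max\{\rho,|y-x_0|\}^{s-1-n}$.
Hence, by Fubini's theorem,
\[
 \fint_{B_\rho} |u-(u)_\rho| \, dx \leq C\rho \int_\rho^\infty t^{s-2} \fint_{B_t} |H-A'| \, dx \, dt .
\]
Choose $A'=A+Tu(x_0)$.
For $t\leq\rho_0$ we have $|H-A'|\leq|G-A|+Ct$ in $B_t$.
For $t>\rho_0$ the inner mean is at most $C(1+|A|)$.
This proves \ref{item:osc}.

For \ref{item:lift}, take $A'=0$ in \eqref{eq:repr} and write $H=\zeta H+(1-\zeta)H$, where $\zeta$ is a cut-off equal to $1$ near $x_*$ and $\zeta H\in C^\beta$.
The second part contributes a function that is smooth near $x_*$.
Convolution with $V$ is a Riesz potential of order $s$ composed with Riesz transforms, so it maps $C^\beta_c$ into $C^{\beta+s}_{\rm loc}$ (see \cite[Ch.\ V]{Stein70}).
\end{proof}

We now fix the exponent
\begin{equation}\label{eq:gamma}
 \g = \min\left\{ \frac{\alpha}{2},\frac{\alpha s}{2-\alpha} \right\} \quad \text{if } s\neq 1-\frac{\alpha}{2} , \qquad\quad \text{any } \g\in\left(0,\frac{\alpha}{2}\right) \quad \text{if } s=1-\frac{\alpha}{2} .
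\end{equation}
In all cases,
\begin{equation}\label{eq:gammaprop}
 s+\g\neq 1 , \qquad 2\g\leq\alpha\min\{1,s+\g\} , \qquad \g\leq\min\{s,1/2\} .
\end{equation}

Because of the tails, the behaviour of $u$ in a ball depends on all larger concentric balls.
The next definition records the information that is needed about them.

\begin{definicion}
Let $M,K\geq 1$.
A ball $B(x_0,r)$ with $x_0\in B(x_*,\rho_0)$ and $r\leq\rho_0$ is $(M,K)$-controlled if
\[
 |(G)_\rho|\leq M \quad\text{and}\quad \Ex(x_0,\rho)\leq\min\{M,K^2\rho^{2\g}\} \qquad \text{for all } \rho\in[r,\rho_0] .
\]
For such a ball we write $A=(G)_r$ and $\varpi(x)=\omega(|x-x_0|+|u(x)-(u)_r|)$.
\end{definicion}

In what follows, constants may depend on $M$, but never on $K$, $x_0$ or $r$.

\begin{lem}\label{le:controlled}
Let $B(x_0,r)$ be $(M,K)$-controlled.
Then $|(u)_r|\leq C$ and, for all $\rho\in[r,\rho_0]$:
\begin{enumerate}[label=\alph*)]
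\item\label{item:bdd} $\fint_{B_\rho}|G|^p \, dx\leq C$.
\item\label{item:growth} $\fint_{B_\rho}|G-A| \, dx\leq CK\rho^\g$ and $\fint_{B_\rho}E(G-A) \, dx\leq CK^2\rho^{2\g}$.
\item\label{item:varpi} $\fint_{B_\rho}\varpi \, dx\leq CK^\alpha\rho^{2\g}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part \ref{item:bdd} follows from $|(G)_\rho|\leq M$ and $\Ex(x_0,\rho)\leq M$.
By Jensen's inequality and $\Ex(x_0,\rho)\leq M$,
\begin{equation}\label{eq:L1}
 \fint_{B_\rho}|G-(G)_\rho| \, dx\leq C\,\Ex(x_0,\rho)^{1/2}\leq CK\rho^\g .
\end{equation}
Summing over dyadic radii, we find
\begin{equation}\label{eq:telescope}
 |(G)_\rho-(G)_{\rho'}|\leq CK\rho^\g , \qquad r\leq\rho'\leq\rho\leq\rho_0 .
\end{equation}
Since also $|(G)_\rho-A|\leq 2M$, we have $E((G)_\rho-A)\leq CK^2\rho^{2\g}$, and \ref{item:growth} follows.

Lemma \ref{le:structure}\,\ref{item:osc} with the zero matrix gives $\fint_{B_\rho}|u-(u)_\rho|\leq C\rho^s$.
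A dyadic sum then bounds $(u)_r$.
The same lemma with the matrix $(G)_\rho$, together with \eqref{eq:L1}, \eqref{eq:telescope} and \eqref{eq:gammaprop}, gives
\[
 \fint_{B_\rho}|u-(u)_\rho| \, dx\leq C\rho\left(1+K\int_\rho^{\rho_0}t^{s+\g-2} \, dt\right)\leq CK\rho^{\min\{1,s+\g\}}\leq CK\rho^{2\g/\alpha} .
\]
By one more dyadic sum, the same bound holds with $(u)_r$ in place of $(u)_\rho$.
As $\rho\leq\rho^{2\g/\alpha}$, part \ref{item:varpi} follows from the concavity of $t^\alpha$.
\end{proof}

The bound in \ref{item:varpi} has the same power of $\rho$ as the excess, but a lower power of $K$.
For large $K$, the dependence on $(x,u)$ will therefore be a small perturbation, even at the limiting exponent $\g$.

\section{G\aa rding and Caccioppoli inequalities}\label{se:Cacc}

In this section $B(x_0,r)$ is an $(M,K)$-controlled ball.
We set
\[
 S=D_FW(x_0,(u)_r,A) , \qquad \mathbb{A}=D^2_FW(x_0,(u)_r,A) ,
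\]
and, for $x\in B_{\rho_0}$ and $F\in\Rmn$,
\begin{align*}
 W_0(F) &= W(x_0,(u)_r,A+F)-W(x_0,(u)_r,A)-S:F , \\
 \Wt(x,F) &= W(x,u(x),A+F)-W(x_0,(u)_r,A)-S:F .
\end{align*}
By \ref{H4},
\begin{equation}\label{eq:freeze}
 |\Wt(x,F)-W_0(F)|\leq C\varpi(x)(1+|F|^p) .
\end{equation}

\begin{lem}\label{le:W}
For every $\e>0$, a.e.\ $x\in B_{\rho_0}$ and all $F,F'\in\Rmn$:
\begin{enumerate}[label=\alph*)]
\item\label{item:Wbound} $|\Wt(x,F)|\leq C(E(F)+\varpi(x))$ and $\Wt(x,F)\geq cE(F)-C$.
\item\label{item:Wlin} $|D_F\Wt(x,F)-\mathbb{A}F|\leq\e|F|+C_\e E(F)+C\varpi(x)^{1/2}$.
\item\label{item:Wlip} $|\Wt(x,F+F')-\Wt(x,F)|\leq\e E(F)+C_\e E(F')+C\varpi(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{le:controlled}, the point $(x_0,(u)_r,A)$ lies in a compact set that does not depend on $K$, $x_0$ or $r$.
Taylor's formula for $|F|\leq 1$ and \ref{H2} for $|F|>1$ give $|W_0|\leq CE$.
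With \eqref{eq:freeze} and $\varpi\leq1$, this is the first half of \ref{item:Wbound}.
The second half follows from \ref{H2}, since $p>1$.

We claim that
\begin{equation}\label{eq:half}
 |D_F\Wt(x,F)-DW_0(F)|\leq C\varpi(x)^{1/2} \qquad \text{for } |F|\leq 1 .
\end{equation}
If $\varpi(x)=1$, this is contained in \eqref{eq:DW}.
Otherwise $|u(x)-(u)_r|<1$, so $g=\Wt(x,\cdot)-W_0$ satisfies $|g|\leq C\varpi(x)$ and $|D^2g|\leq C$ on $\{|F|\leq 2\}$.
Taylor's formula with an increment of length $\varpi(x)^{1/2}$ yields \eqref{eq:half}.

For $|F|\leq 1$, part \ref{item:Wlin} follows from \eqref{eq:half} and the uniform continuity of $D_F^2W$ on compact sets.
For $|F|>1$, its left-hand side is at most $C(|F|^{p-1}+|F|)\leq CE(F)$.

Finally, \eqref{eq:half} and \eqref{eq:DW} give $|D_F\Wt(x,F)|\leq CE(F)/|F|+C\varpi(x)^{1/2}$.
As $E(t)/t$ is increasing, the left-hand side of \ref{item:Wlip} is at most
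\[
 C\,\frac{E(|F|+|F'|)}{|F|+|F'|}\,|F'|+C\varpi(x)^{1/2}|F'| .
\]
The first term is bounded by $C\e E(F)$ if $|F'|\leq\e|F|$ with $\e\leq1$, and by $C_\e E(F')$ otherwise.
The second is bounded by $C(\varpi(x)+E(F'))$.
Renaming $\e$, we obtain \ref{item:Wlip}.
\end{proof}

The function $\varpi$ is small only in the mean, so \eqref{eq:freeze} gives no useful information where the gradient is large.
There we use the pointwise coercivity instead.

\begin{prop}\label{pr:Garding}
For every ball $B\subset B_r$ and every $\psi\in W_0^{1,p}(B,\Rm)$,
\[
 c\int_B E(D\psi) \, dx\leq\int_B\Wt(x,D\psi) \, dx+C\int_B\varpi \, dx .
\]
\end{prop}

\begin{proof}
Extend $\psi$ by zero.
For $t\geq 2$, let $O_t$ be the set of points of $B$ at which the Hardy--Littlewood maximal function of $|D\psi|$ exceeds $t$.
The Lipschitz truncation \cite{AcFu88} provides $\psi_t\in W_0^{1,\infty}(B,\Rm)$ with $|D\psi_t|\leq Ct$ and $D\psi_t=D\psi$ a.e.\ in $B\setminus O_t$.
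By Lemma \ref{le:W}\,\ref{item:Wbound},
\[
 \int_B\Wt(x,D\psi) \, dx\geq\int_B\Wt(x,D\psi_t) \, dx+c\int_{O_t}E(D\psi) \, dx-Ct^p|O_t| .
\]
By \eqref{eq:freeze} and \ref{H3},
\[
 \int_B\Wt(x,D\psi_t) \, dx\geq c\int_BE(D\psi_t) \, dx-Ct^p\int_B\varpi \, dx .
\]
Therefore,
\begin{equation}\label{eq:trunc}
 \int_B\Wt(x,D\psi) \, dx\geq c\int_BE(D\psi) \, dx-Ct^p|O_t|-Ct^p\int_B\varpi \, dx .
\end{equation}
The weak-type estimate $t|O_t|\leq C\int_{\{|D\psi|>t/2\}}|D\psi|$ and $p>1$ imply
\[
 \sum_{i\geq 1}2^{ip}|O_{2^i}|\leq C\int_{\{|D\psi|>1\}}|D\psi|^p \, dx\leq C\int_BE(D\psi) \, dx .
\]
Thus, for each $J\in\N$ there is $t\in[2,2^J]$ with $t^p|O_t|\leq CJ^{-1}\int_BE(D\psi)$.
We fix $J$ so large that this term is absorbed in \eqref{eq:trunc}.
\end{proof}

Let $\bar v(x)=v(x)-(v)_r-A(x-x_0)$.
Then $D\bar v=G-A$, and both $\bar v$ and $D\bar v$ have mean zero on $B_r$.

\begin{prop}\label{pr:Cacc}
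Let $\frac12\leq t<t'\leq 1$.
Then
\[
 \int_{B_{tr}}E(D\bar v) \, dx\leq C\int_{B_{t'r}\setminus B_{tr}}E(D\bar v) \, dx+C'\int_{B_r}E\left(\frac{\bar v}{r}\right)dx+C'Kr^{n+2\g} ,
\]
where $C'$ depends on $t$ and $t'$, while $C$ does not.
\end{prop}

\begin{proof}
\emph{Step 1: the perturbation of $v$.}
Let $t''=(t+t')/2$ and $B'=B_{t'r}$.
Take $\eta\in C_c^\infty(B_{t''r})$ with $0\leq\eta\leq 1$, $\eta=1$ on $B_{tr}$ and $|\nabla\eta|\leq C'/r$.
Fix an integer $N>n/\alpha$.
Choose $b_\mu\in C_c^\infty(B(0,\frac12))$, indexed by the multi-indices with $|\mu|<N$, such that $\int b_\mu(z)z^{\mu'}dz$ equals $1$ for $\mu'=\mu$ and $0$ for the other $|\mu'|<N$.
Define
\[
 \psi=\eta\bar v-\pi , \qquad \pi(x)=\sum_{|\mu|<N}b_\mu\left(\frac{x-x_0}{r}\right)\frac{1}{r^n}\int_{B_r}\eta(y)\bar v(y)\left(\frac{y-x_0}{r}\right)^\mu dy .
\]
Then $\psi\in W_0^{1,p}(B_{t''r},\Rm)$, its moments of order less than $N$ vanish, and $|D\pi|\leq C\fint_{B_r}|\bar v|/r$.
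Put
\[
 Z=D\bar v-D\psi=(1-\eta)D\bar v-\bar v\otimes\nabla\eta+D\pi .
\]
By Jensen's inequality,
\begin{equation}\label{eq:Z}
 \int_{B'}E(Z) \, dx\leq C\int_{B'\setminus B_{tr}}E(D\bar v) \, dx+C'\int_{B_r}E\left(\frac{\bar v}{r}\right)dx .
\end{equation}
Let $a=r^s\fint_{B_r}|D\psi|$.
Poincar\'e's inequality and Lemma \ref{le:controlled} give $\fint_{B_r}|D\psi|^p\leq C'$ and $a\leq C'Kr^{s+\g}$.
By \eqref{eq:gammaprop},
\begin{equation}\label{eq:a}
 a+a^\alpha\leq C'Kr^{2\g} .
\end{equation}

\emph{Step 2: the perturbation of $u$.}
Let $\phi=\chi P\psi$.
From $\|\psi(\cdot+z)-\psi\|_{L^q}\leq C\min\{|z|,r\}\|D\psi\|_{L^q}$ for $q\in\{1,p\}$, and from \eqref{eq:P}, we get $\phi\in L^p$ and
\begin{equation}\label{eq:phiL1}
 \|\phi\|_{L^1}\leq Car^n .
\end{equation}
Outside $B'$ we have $P\psi(x)=-c\int\psi(y)|x-y|^{s-1-n}dy$, and $\|\psi\|_{L^1}\leq Car^{n+1-s}$.
When $|x-x_0|\geq 2r$, the vanishing moments allow us to subtract from the kernel its Taylor polynomial of degree $N-1$ at $y=x_0$.
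When $|x-x_0|<2r$, we only use that $|x-y|\geq(t'-t'')r$.
It follows that
\begin{equation}\label{eq:tail}
 |P\psi(x)|+|x-x_0|\,|DP\psi(x)|\leq C'a\left(\frac{r}{|x-x_0|}\right)^{n+N} , \qquad x\notin B' .
\end{equation}
By \eqref{eq:kappa} and \eqref{eq:P},
\begin{equation}\label{eq:h}
 D^s_\d\phi=D\psi+h , \qquad h=\phi*\kappa-D^s((1-\chi)P\psi) .
\end{equation}
Since $\chi=1$ on $B_{2\rho_0}$, estimates \eqref{eq:phiL1}, \eqref{eq:tail} and \eqref{eq:W1q} give
\begin{equation}\label{eq:hbound}
 \|h\|_{L^1}+\|h\|_{L^\infty}\leq C'ar^n .
\end{equation}
In particular, $-\phi$ is admissible in \eqref{eq:min}.

\emph{Step 3: comparison of the energies.}
By \eqref{eq:min} and \eqref{eq:phiL1}, we have $-Car^n\leq J_1+J_2+J_3$, where
\begin{align*}
 J_1&=\int_\O\left[W(x,u-\phi,G-D\psi-h)-W(x,u-\phi,G-D\psi)\right]dx , \\
 J_2&=\int_\O\left[W(x,u-\phi,G-D\psi)-W(x,u,G-D\psi)\right]dx , \\
 J_3&=\int_\O\left[W(x,u,G-D\psi)-W(x,u,G)\right]dx=\int_{B'}\left[\Wt(x,Z)-\Wt(x,D\bar v)\right]dx .
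\end{align*}
In the last equality we used that $\int S:D\psi=0$.

The norms $\|G\|_{L^p}$, $\|D\psi\|_{L^p}$ and $\|h\|_{L^\infty}$ are at most $C'$.
Hence \eqref{eq:DW}, \eqref{eq:hbound} and H\"older's inequality give $|J_1|\leq C'ar^n$.

By \ref{H4} and \eqref{eq:tail},
\[
 |J_2|\leq C\int_{B'}\left(|\phi|^\alpha+E(Z)\right)dx+C'a^\alpha\int_{\supp\chi\setminus B'}\left(\frac{r}{|x-x_0|}\right)^{\alpha N}(1+|G|^p) \, dx .
\]
By \eqref{eq:phiL1} and concavity, $\int_{B'}|\phi|^\alpha\leq Ca^\alpha r^n$.
The last integral is at most $Cr^n$.
To see this, split $B_{\rho_0}\setminus B'$ into dyadic annuli, and use Lemma \ref{le:controlled}\,\ref{item:bdd} and $\alpha N>n$; outside $B_{\rho_0}$, use that $G\in L^p$.

Collecting these bounds, and using \eqref{eq:a}, Lemma \ref{le:W}\,\ref{item:Wbound} and Lemma \ref{le:controlled}\,\ref{item:varpi}, we obtain
\begin{equation}\label{eq:upper}
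 \int_{B'}\Wt(x,D\bar v) \, dx\leq C\int_{B'}E(Z) \, dx+C'Kr^{n+2\g} .
\end{equation}

\emph{Step 4: conclusion.}
As $D\bar v=D\psi+Z$, Proposition \ref{pr:Garding} and Lemma \ref{le:W}\,\ref{item:Wlip} give
\[
 c\int_{B'}E(D\psi) \, dx\leq\int_{B'}\left[\Wt(x,D\bar v)+\e E(D\psi)+C_\e E(Z)+C\varpi\right]dx .
\]
Take $\e=c/2$ and use \eqref{eq:upper}.
This bounds $\int_{B'}E(D\psi)$ by a multiple of the right-hand side of \eqref{eq:upper}.
Since $E(D\bar v)\leq C(E(D\psi)+E(Z))$, the result follows from \eqref{eq:Z}.
\end{proof}

\section{Linearization and decay of the excess}\label{se:decay}

The linearized system will be tested with $D^s\Delta\zeta=I_{1-s}*D\Delta\zeta$, where $\zeta$ is a Schwartz function.
Split $I_{1-s}$ into a compactly supported part and a smooth tail, and move the three derivatives onto the tail.
This shows that
\begin{equation}\label{eq:Phi}
 |D^s\Delta\zeta(z)|\leq C_\zeta(1+|z|)^{-n-2} ,
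\end{equation}
with $C_\zeta$ bounded by finitely many Schwartz seminorms of $\zeta$.
The integral of $D^s\Delta\zeta$ is zero, because its Fourier transform vanishes at the origin.

\begin{lem}\label{le:Liouville}
Let $\mathbb{A}$ satisfy $\mathbb{A}(b\otimes\xi):(b\otimes\xi)>0$ for all nonzero $b\in\Rm$ and $\xi\in\Rn$.
Let $g\in W^{1,1}_{\rm loc}(\Rn,\Rm)$ satisfy $\fint_{B(0,R)}|Dg|\leq CR^\g$ for $R\geq 1$, and
\[
 \int_{\Rn}\mathbb{A}Dg:D^s\Delta\zeta \, dz=0 \qquad \text{for all } \zeta\in C_c^\infty(\Rn,\Rm) .
\]
Then $g$ is affine.
\end{lem}

\begin{proof}
By \eqref{eq:Phi} and density, the identity holds for all Schwartz functions $\zeta$.
If $\psi$ has Fourier transform in $C_c^\infty(\Rn\setminus\{0\})$, then $D\psi=D^s\Delta\zeta$ for a Schwartz function $\zeta$.
Hence the Fourier transform of the tempered distribution $\diver(\mathbb{A}Dg)$ is supported at the origin.
The symbol of this system is invertible for $\xi\neq 0$, so $g$ is a polynomial.
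Its degree is at most one, since $\g<1$.
\end{proof}

\begin{prop}\label{pr:decay}
For every $M\geq 1$ there exist $K_0\geq 1$ and $\lambda_0>0$ with the following property.
If $B(x_0,r)$ is $(M,K)$-controlled, $K\geq K_0$ and $Kr^\g\leq\lambda_0$, then
\[
 \Ex(x_0,r/2)\leq K^2(r/2)^{2\g} .
\]
\end{prop}

\begin{proof}
Otherwise there are $(M,K_j)$-controlled balls $B(x_j,r_j)$ with $K_j\to\infty$, $\lambda_j:=K_jr_j^\g\to 0$ and
\begin{equation}\label{eq:contra}
 \Ex(x_j,r_j/2)>4^{-\g}\lambda_j^2 .
\end{equation}
In particular, $r_j\to 0$.
We add the index $j$ to the objects of Section \ref{se:Cacc}.
For $|z|<\rho_0/r_j$ we write $x=x_j+r_jz$ and set
\[
 g_j(z)=\frac{\bar v_j(x)}{\lambda_jr_j} , \qquad \text{so that} \qquad \lambda_jDg_j(z)=G(x)-A_j .
\]
By Lemma \ref{le:controlled}, for $1\leq R\leq\rho_0/r_j$,
\begin{equation}\label{eq:rescaled}
\begin{gathered}
 \fint_{B(0,R)}|Dg_j| \, dz\leq CR^\g , \qquad \fint_{B(0,R)}E(\lambda_jDg_j) \, dz\leq C\lambda_j^2R^{2\g} , \\
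 \fint_{B(0,R)}\varpi_j(x)^{1/2} \, dz\leq CK_j^{-1/2}\lambda_jR^\g .
\end{gathered}
\end{equation}
Let $q=\min\{p,2\}$.
For $\lambda_j\leq1$ we have $|F|^q\leq 1+C\lambda_j^{-2}E(\lambda_jF)$, so $\{g_j\}$ is bounded in $W^{1,q}$ on every ball.
For a subsequence, $g_j\to g$ weakly in $W^{1,q}_{\rm loc}$ and strongly in $L^1_{\rm loc}$, and $(x_j,(u)_{r_j},A_j)$ converges.
By \ref{H1}, the tensors $\mathbb{A}_j$ converge to some $\mathbb{A}$.
This tensor satisfies the strict Legendre--Hadamard condition, which is a standard consequence of \ref{H3}.
The limit $g$ inherits the first bound in \eqref{eq:rescaled}, and both $g$ and $Dg$ have mean zero on $B(0,1)$.

\emph{Step 1: $g=0$.}
Fix $\zeta\in C_c^\infty(\Rn,\Rm)$ and $|t|\leq 1$, and let $\Phi=D^s\Delta\zeta$.
We use \eqref{eq:min} with
\[
 \phi_j(x)=t\lambda_jr_j^s\,\Delta\zeta(z) , \qquad D^s_\d\phi_j(x)=t\lambda_j\Phi(z)+\phi_j*\kappa(x) .
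\]
Three groups of terms can be discarded.
\begin{enumerate}[label=\roman*)]
\item By \eqref{eq:DW}, the force and the term $\phi_j*\kappa$ contribute at most $C\|\phi_j\|_{L^1}\leq C\lambda_jr_j^{n+s}$.
\item By \ref{H4} and Lemma \ref{le:controlled}\,\ref{item:bdd}, replacing $u+\phi_j$ with $u$ costs at most $C(\lambda_jr_j^s)^\alpha r_j^n$.
\item By \eqref{eq:DW} and \eqref{eq:Phi}, the remaining integral over $\O\setminus B(x_j,\rho_0)$ is at most $C\lambda_jr_j^{n+2}$.
The same bound holds for the integral of $t\lambda_jS_j:\Phi$ over $B(x_j,\rho_0)$, because $\int\Phi=0$.
\end{enumerate}
By \eqref{eq:gammaprop}, each of these quantities is at most $CK_j^{-1}\lambda_j^2r_j^n$.
Dividing by $\lambda_j^2r_j^n$, we arrive at
\[
 \liminf_{j\to\infty}\int_0^t\int_{B(0,\rho_0/r_j)}\frac{1}{\lambda_j}D_F\Wt_j\big(x,\lambda_j(Dg_j+\tau\Phi)\big):\Phi \, dz \, d\tau\geq 0 .
\]
We now replace the integrand by $\mathbb{A}_j(Dg_j+\tau\Phi):\Phi$.
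By Lemma \ref{le:W}\,\ref{item:Wlin}, \eqref{eq:Phi}, \eqref{eq:rescaled} and $2\g\leq1$, the error is at most $C\e+C_\e\lambda_j+CK_j^{-1/2}$, for every $\e>0$.
The same bounds make the integrals over $\{|z|>R\}$ small for large $R$, uniformly in $j$.
Therefore,
\[
 t\int_{\Rn}\mathbb{A}Dg:\Phi \, dz+\frac{t^2}{2}\int_{\Rn}\mathbb{A}\Phi:\Phi \, dz\geq 0 \qquad \text{for all } |t|\leq 1 ,
\]
and the first integral vanishes.
By Lemma \ref{le:Liouville} and the normalization of the means, $g=0$.

\emph{Step 2: $\int_{B(0,1)}E(\lambda_jg_j) \, dz=o(\lambda_j^2)$.}
Let $g_j^\e$ be a mollification of $g_j$ at scale $\e<1$.
By Jensen's inequality and \eqref{eq:rescaled},
\[
 \int_{B(0,1)}E(\lambda_j(g_j-g_j^\e)) \, dz\leq\int_{B(0,2)}E(\e\lambda_jDg_j) \, dz\leq C\e\lambda_j^2 .
\]
For fixed $\e$, Step 1 shows that $g_j^\e\to 0$ uniformly in $B(0,1)$, so $E(\lambda_jg_j^\e)=o(\lambda_j^2)$ there.
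The claim follows, as $\e$ is arbitrary.

\emph{Step 3: strong convergence.}
For a subsequence, the measures $\lambda_j^{-2}E(\lambda_jDg_j) \, dz$ converge weakly$^*$ in $B(0,2)$ to a finite measure $\nu$.
Choose $t\in(\frac12,1)$ with $\nu(\partial B(0,t))=0$.
Divide the inequality of Proposition \ref{pr:Cacc} by $\lambda_j^2r_j^n$.
Its last two terms tend to zero, by Step 2 and because $K_j\to\infty$.
Hence
\[
 \nu(B(0,t))\leq C\,\nu\big(\overline{B(0,t')}\setminus B(0,t)\big) \qquad \text{for all } t'\in(t,1] .
\]
Letting $t'\to t$ we find $\nu(B(0,t))=0$.
By \eqref{eq:quasimin}, $\Ex(x_j,r_j/2)=o(\lambda_j^2)$, which contradicts \eqref{eq:contra}.
\end{proof}

An iteration turns this into a regularity criterion.

\begin{prop}\label{pr:eps}
For every $M_0>0$ there exists $\e\in(0,\rho_0)$ with the following property.
Let $y\in B(x_*,\rho_0/2)$ and $R\leq\e$ satisfy
\[
 \Ex(y,R)\leq\e \qquad\text{and}\qquad \fint_{B(y,\rho)}|G|^p \, dx\leq M_0 \quad\text{for all } \rho\in[R,2\rho_0] .
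\]
Then $G\in C^\g_{\rm loc}(B(y,R/2))$.
\end{prop}

\begin{proof}
Let $x_0\in B(y,R/2)$, and let $A_*$ be the mean of $G$ over $B(y,R)$.
For $\rho\in[R/2,\rho_0]$ we have $B_\rho\subset B(y,2\rho)$.
So there is $M\geq 2$, depending only on $M_0$, $n$ and $p$, such that
\[
 |A_*|\leq M-2 , \qquad |(G)_\rho|\leq M , \qquad \Ex(x_0,\rho)\leq M
\]
for those $\rho$.
Take $K_0$ and $\lambda_0$ from Proposition \ref{pr:decay}.
Let $C_0=C_0(n,p,\g)$ be a constant for which \eqref{eq:telescope} holds when the excess is at most $1$ on the radii between $\rho'$ and $\rho$.
Put $\lambda=\min\{1,\lambda_0/2,1/C_0\}$, and choose $\theta\in(0,\frac14)$ with $\lambda^2(2\theta)^{-2\g}\geq M$.
Set $r_0=\theta R$ and $K=\lambda r_0^{-\g}$.

For $\rho\geq R/2$ we have $K^2\rho^{2\g}\geq M$.
For $\rho\in[r_0,R/2]$ we have $\fint_{B_\rho}E(G-A_*)\leq\theta^{-n}\e$.
If $\e$ is small, this gives $|(G)_\rho|\leq M-1$ and, by \eqref{eq:quasimin}, $\Ex(x_0,\rho)\leq\lambda^2\leq K^2\rho^{2\g}$.
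For small $\e$ we also have $K\geq K_0$.
Thus $B(x_0,r_0)$ is $(M,K)$-controlled.

Suppose that $B(x_0,r)$ is $(M,K)$-controlled for some $r\leq r_0$, and let $\rho\in[r/2,r]$.
Then $B(x_0,2\rho)$ is $(M,K)$-controlled and $K(2\rho)^\g\leq 2\lambda\leq\lambda_0$.
Proposition \ref{pr:decay} gives $\Ex(x_0,\rho)\leq K^2\rho^{2\g}\leq 1$.
The argument for \eqref{eq:telescope} then yields $|(G)_\rho-(G)_{r_0}|\leq C_0\lambda\leq 1$, so $|(G)_\rho|\leq M$.
Hence $B(x_0,r/2)$ is $(M,K)$-controlled.

By induction, \eqref{eq:L1} holds for all $x_0\in B(y,R/2)$ and all $0<\rho\leq\rho_0$.
Campanato's characterization of H\"older continuity concludes the proof.
\end{proof}

\section{Partial regularity and the singular set}\label{se:main}

We can now prove the main result.

\begin{teo}\label{th:main}
Let $0<s<1$, $1<p<\infty$, $0<\d\leq\infty$ and $0<\alpha\leq 1$.
Let $W$ satisfy \ref{H1}--\ref{H4}, and let $\g$ be as in \eqref{eq:gamma}.
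Let $u\in H^{s,p,\d}(\O,\Rm)$ be a minimizer in $U$, in the sense of Definition \ref{de:min}.
Then the set
\[
 U_0=\left\{x\in U:\ \limsup_{\rho\to 0}\fint_{B(x,\rho)}|D^s_\d u|^p \, dy<\infty \ \text{ and } \ \liminf_{\rho\to 0}\Ex(x,\rho)=0\right\}
\]
is open, $|U\setminus U_0|=0$, and
\[
 D^s_\d u\in C^\g_{\rm loc}(U_0,\Rmn) , \qquad u\in C^{s+\g}_{\rm loc}(U_0,\Rm) .
\]
\end{teo}

\begin{proof}
By Lebesgue's differentiation theorem, $|U\setminus U_0|=0$.
Let $x_*\in U_0$, and choose $\rho_0$ as in Section \ref{se:setting}.
The supremum $M_0$ of $1+\fint_{B(x_*,\rho)}|G|^p$ over $0<\rho\leq 2\rho_0$ is finite.
Let $\e$ be given by Proposition \ref{pr:eps}.
There is $R\leq\e$ with $\Ex(x_*,R)\leq\e$, so $G\in C^\g_{\rm loc}(B(x_*,R/2))$.
In particular, $B(x_*,R/2)\subset U_0$.
The regularity of $u$ follows from Lemma \ref{le:structure}\,\ref{item:lift}, since $s+\g\neq 1$.
\end{proof}

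Note that $U_0$ is the largest open subset of $U$ on which $D^s_\d u$ is continuous.
With smoother data, the regularity improves on this same set.

We use the following form of the Schauder theory for nonlinear systems (see, e.g., \cite[Ch.\ VI]{Giaquinta83}).
Let $\sigma(x,F)$ be smooth in $F$.
Assume that $\sigma$ and all its $F$-derivatives are locally $C^\beta$ in $x$, for some noninteger $\beta>0$, and that $D_F\sigma$ satisfies the strict Legendre--Hadamard condition.
If $Dv$ is H\"older continuous and $\diver\sigma(x,Dv)$ is smooth, then $Dv\in C^\beta_{\rm loc}$.

\begin{teo}
In the situation of Theorem \ref{th:main}, assume that $W$ and $f$ are of class $C^\infty$.
Then $u$ and $D^s_\d u$ are of class $C^\infty$ in $U_0$.
\end{teo}

\begin{proof}
Let $\overline{B(x_*,4\rho_0)}\subset U_0$ and $B=B(x_*,\rho_0)$.
Extend $\Sigma=D_FW(\cdot,u,G)$ by zero outside $\O$.
By \eqref{eq:DW}, $\Sigma\in L^\infty+L^{p/(p-1)}$.
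Differentiation of \eqref{eq:min} under the integral sign gives
\[
 \int_{\Rn}\Sigma:D^s_\d\phi \, dx+\int_{U_0}(D_yW(x,u,G)-f)\cdot\phi \, dx=0 , \qquad \phi\in C_c^\infty(U_0,\Rm) .
\]
Take $\phi=\chi P\psi$ with $\psi\in C_c^\infty(B,\Rm)$, and recall \eqref{eq:h}.
We have $\int\Sigma:(\phi*\kappa)=\int f_1\cdot\phi$, where $f_1(y)=\int\Sigma(x)\kappa(x-y) \, dx$ is smooth.
The map $y\mapsto(1-\chi)|\cdot-y|^{s-1-n}$ is smooth from $B$ into $W^{1,1}\cap W^{1,p}(\Rn)$.
By \eqref{eq:P} and \eqref{eq:W1q}, it follows that $\int\Sigma:D^s((1-\chi)P\psi)=\int f_2\cdot\psi$ for some $f_2\in C^\infty(B,\Rm)$.
Put $f_3=\chi\,(D_yW(\cdot,u,G)-f+f_1)$.
The second expression for $P\psi$ in \eqref{eq:P} now gives
\begin{equation}\label{eq:EL}
 \diver\left[D_FW(x,u,Dv)-f_3*V\right]=-f_2 \qquad \text{in } B .
\end{equation}

Suppose that $G\in C^\beta_{\rm loc}(U_0)$ with $\beta,\beta+s\notin\N$.
Then $u\in C^{\beta+s}_{\rm loc}(U_0)$ by Lemma \ref{le:structure}\,\ref{item:lift}.
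Hence $f_3\in C^\beta_c$ and $f_3*V\in C^{\beta+s}_{\rm loc}$.
The Schauder theory applied to \eqref{eq:EL} yields $G\in C^{\beta+s}_{\rm loc}(B)$, and so $G\in C^{\beta+s}_{\rm loc}(U_0)$.
We start from $\beta=\g$ and iterate, lowering the exponent slightly when needed to avoid integers.
\end{proof}

For Lipschitz minimizers of \eqref{eq:local}, Kristensen and Mingione \cite{KrMi07} proved that the singular set is porous.
The same holds here.

\begin{teo}
In the situation of Theorem \ref{th:main}, assume that $D^s_\d u\in L^\infty_{\rm loc}(U,\Rmn)$.
Then every compact subset of $U\setminus U_0$ has upper Minkowski dimension less than $n$.
\end{teo}

\begin{proof}
Fix $x_*$ and $\rho_0$ as before.
We will find $\vartheta>0$ such that every ball $B(y,R)$ with $y\in B(x_*,\rho_0/4)$ and $R\leq\vartheta$ contains a ball of radius $\vartheta R$ that lies in $U_0$.
This suffices.
Indeed, near $x_*$ each small dyadic cube then has a subcube, a fixed number of generations below it, that misses $U\setminus U_0$, and the dimension bound follows by counting cubes.

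Suppose that there are balls $B(y_j,R_j)$, with $y_j\in B(x_*,\rho_0/4)$ and $R_j\leq 1/j$, containing no ball of radius $R_j/j$ that lies in $U_0$.
The maps $z\mapsto(v(y_j+R_jz)-v(y_j))/R_j$ are uniformly Lipschitz, so a subsequence converges uniformly in $B(0,1)$.
Let $z_0\in B(0,\frac12)$ be a point of differentiability of the limit.
For $0<\tau<\frac12$, set $x_j=y_j+R_jz_0$ and $r_j=\tau R_j$.

Since $G$ is bounded, $B(x_j,r_j)$ is $(M,K_j)$-controlled for a fixed $M$ and $K_j=M^{1/2}r_j^{-\g}$.
The mean of a gradient over a ball is a boundary integral, so $\sup|\bar v_j|\leq C\sup|v-l|$ on $B(x_j,r_j)$ for every affine map $l$.
By the choice of $z_0$,
\[
 \lim_{\tau\to 0}\ \limsup_{j\to\infty}\ \sup_{B(x_j,r_j)}\frac{|\bar v_j|}{r_j}=0 .
\]
Proposition \ref{pr:Cacc} with $t=\frac12$, the boundedness of $G$ and \eqref{eq:quasimin} give
\[
 \Ex(x_j,r_j/2)\leq C\left(t'-\tfrac12\right)+C'\sup_{B(x_j,r_j)}E\left(\frac{\bar v_j}{r_j}\right)+C'r_j^\g .
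\]
Let $\e$ be given by Proposition \ref{pr:eps}, with $M_0$ a bound for $|G|^p$ in $B(x_*,4\rho_0)$.
Choosing first $t'$ and then $\tau$, we make the right-hand side smaller than $\e$ for all large $j$.
Hence $B(x_j,\tau R_j/4)\subset U_0$ for all large $j$, which is a contradiction.
\end{proof}

We close by showing that the singular set cannot be dispensed with, even for smooth convex data.
Let $n=3$ and $m=5$.
By \cite{SvYa00}, there are a smooth, uniformly convex $W=W(F)$ with bounded second derivatives, and a Lipschitz solution $v_0$ of $\diver DW(Dv_0)=0$ in $B(0,2)$ whose gradient is discontinuous at the origin.
Take $\zeta\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and let $u=P(\zeta v_0)$.
Then $u\in H^{s,2,\infty}(\R^3,\R^5)$ and $D^su=D(\zeta v_0)$.
The distribution $\diver DW(D^su)$ has compact support and vanishes in $B(0,1)$.
Therefore $f=-I_{1-s}*\diver DW(D^su)$ is smooth in $B(0,1)$, and
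\[
 \int_{\R^3}DW(D^su):D^s\phi \, dx=\int_{B(0,1)}f\cdot\phi \, dx , \qquad \phi\in C_c^\infty(B(0,1),\R^5) .
\]
By convexity, $u$ is a minimizer in $B(0,1)$, and $0\notin U_0$.

\begin{thebibliography}{99}

\bibitem{AcFu87}
E. Acerbi and N. Fusco, \emph{A regularity theorem for minimizers of quasiconvex integrals}, Arch. Rational Mech. Anal., 99 (1987), pp.~261--281.

\bibitem{AcFu88}
E. Acerbi and N. Fusco, \emph{An approximation lemma for $W^{1,p}$ functions}, in Material Instabilities in Continuum Mechanics, Oxford Univ. Press, 1988, pp.~1--5.

\bibitem{BeCuMo20}
J. C. Bellido, J. Cueto and C. Mora-Corral, \emph{Fractional Piola identity and polyconvexity in fractional spaces}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, 37 (2020), pp.~955--981.

\bibitem{BeCuMo23}
J. C. Bellido, J. Cueto and C. Mora-Corral, \emph{Non-local gradients in bounded domains motivated by continuum mechanics: fundamental theorem of calculus and embeddings}, Adv. Nonlinear Anal., 12 (2023).

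\bibitem{BeCuMo24}
J. C. Bellido, J. Cueto and C. Mora-Corral, \emph{Minimizers of nonlocal polyconvex energies in nonlocal hyperelasticity}, Adv. Calc. Var., 17 (2024). Numbering refers to the 2022 arXiv version.

\bibitem{CaFuMi98}
M. Carozza, N. Fusco and G. Mingione, \emph{Partial regularity of minimizers of quasiconvex integrals with subquadratic growth}, Ann. Mat. Pura Appl., 175 (1998), pp.~141--164.

\bibitem{CuKrSc23}
J. Cueto, C. Kreisbeck and H. Sch\"onberger, \emph{A variational theory for integral functionals involving finite-horizon fractional gradients}, Fract. Calc. Appl. Anal., 26 (2023), pp.~2001--2056.

\bibitem{DeMiNo25}
C. De Filippis, G. Mingione and S. Nowak, \emph{Partial regularity in nonlocal systems I}, preprint, 2025.

\bibitem{Evans86}
L. C. Evans, \emph{Quasiconvexity and partial regularity in the calculus of variations}, Arch. Rational Mech. Anal., 95 (1986), pp.~227--252.

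\bibitem{EvGa87}
L. C. Evans and R. F. Gariepy, \emph{Blowup, compactness and partial regularity in the calculus of variations}, Indiana Univ. Math. J., 36 (1987), pp.~361--371.

\bibitem{FuHu85}
N. Fusco and J. Hutchinson, \emph{$C^{1,\alpha}$ partial regularity of functions minimising quasiconvex integrals}, Manuscripta Math., 54 (1985), pp.~121--143.

\bibitem{Giaquinta83}
M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton Univ. Press, 1983.

\bibitem{GiMo86}
M. Giaquinta and G. Modica, \emph{Partial regularity of minimizers of quasiconvex integrals}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 3 (1986), pp.~185--208.

\bibitem{Giusti03}
E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{KrSc22}
C. Kreisbeck and H. Sch\"onberger, \emph{Quasiconvexity in the fractional calculus of variations: characterization of lower semicontinuity and relaxation}, Nonlinear Anal., 215 (2022), 112625.

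\bibitem{KrMi07}
J. Kristensen and G. Mingione, \emph{The singular set of Lipschitzian minima of multiple integrals}, Arch. Ration. Mech. Anal., 184 (2007), pp.~341--369.

\bibitem{ScShSp18}
A. Schikorra, T.-T. Shieh and D. Spector, \emph{Regularity for a fractional $p$-Laplace equation}, Commun. Contemp. Math., 20 (2018), 1750003.

\bibitem{Serra15}
J. Serra, \emph{Regularity for fully nonlinear nonlocal parabolic equations with rough kernels}, Calc. Var. Partial Differential Equations, 54 (2015), pp.~615--629.

\bibitem{ShSp15}
T.-T. Shieh and D. Spector, \emph{On a new class of fractional partial differential equations}, Adv. Calc. Var., 8 (2015), pp.~321--336.

\bibitem{Stein70}
E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.

\bibitem{SvYa00}
V. \v{S}ver\'ak and X. Yan, \emph{A singular minimizer of a smooth strongly convex functional in three dimensions}, Calc. Var. Partial Differential Equations, 10 (2000), pp.~213--221.

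\bibitem{Yang13}
R. Yang, \emph{Optimal regularity and nondegeneracy of a free boundary problem related to the fractional Laplacian}, Arch. Ration. Mech. Anal., 208 (2013), pp.~693--723.

\end{thebibliography}

\end{document}
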